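\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\1}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stochastic averaging principle across phase transitions\\ for spatial Markov evolutions in the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\textbf{Abstract:}
We consider two coupled birth-and-death processes of infinitely many particles in $\R^d$, $d\ge2$, with Markov operator $L^++\frac1\e L^-$. The fast process (the environment) is a Glauber dynamics with activity $z$, and it is influenced by the slow one (the system). Known averaging principles for such models need an ergodic environment and so exclude phase transitions. For attractive, bounded rates of finite range we remove this hypothesis. No smallness, mixing or translation invariance is assumed. For all but countably many $z$ the averaged dynamics, whose rates may be discontinuous and of infinite range, is well-posed, and the system converges to it as $\e\to0$, locally in total variation on path space. The exceptional set can be non-empty. Integrated over $z$, the error is at most of order $(\log\frac1\e)^{-1/(d-1)}\log\log\frac1\e$, and this is optimal up to the iterated logarithm. The proof rests on a comparison of Gibbs measures with different activities which is uniform in the configuration of the system.
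\end{quote}

\section{Introduction}

A population in a rapidly changing environment should feel only the equilibrium average of that environment. For spatial birth-and-death processes in which both components have infinitely many particles, this averaging principle was proved by Friesen and Kondratiev \cite{FK17a}. Related models are treated in \cite{FK17b,FK19}. In these works the environment is ergodic and does not react to the system. For a Glauber environment, ergodicity is obtained in \cite{FK17a} by taking the activity small.

At large activity the environment may have several phases, and ergodicity is simply false. If the system acts back on the environment, one cannot avoid this by fixing a good value of the activity, since the system can itself drive the environment towards coexistence. A frozen configuration of the system acts as a random external field. Already for independent fields, the existence of a transition is a delicate matter \cite{BK88,AW90}. Here the field is dependent, and its law is the unknown of the problem. Compactness arguments as in \cite{Kur92,AV96} lead to limiting equations in which the rates are averaged over \emph{some} invariant measure of the fast motion. Such equations need not determine the limit. For fast chains with finitely many states and several invariant measures see \cite{GOPS23}. To our knowledge, no averaging principle has been available for an infinite system coupled in both directions to an environment with a phase transition.

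We prove such a principle for attractive rates. The condition that the activity be small is replaced by the condition that it lie outside a countable set. We also determine the speed of convergence up to an iterated logarithm. It is not a power of $\e$, but $(\log\frac1\e)^{-1/(d-1)}$.

The idea is to compare different activities instead of estimating the dependence of one Gibbs measure on the system. If $z<z'$, then in a large cube the largest Gibbs measure at activity $z$ lies below the smallest one at activity $z'$, up to an exponentially small error. This holds for \emph{every} configuration of the system. Consequently the largest solution of the averaged equation at $z$ lies below the smallest solution at $z'$, and a gap between the two extreme solutions can occur only countably often.

Several ingredients are adapted from earlier work. In the translation invariant case, uniqueness of an attractive Gibbs measure for all but countably many fields follows from convexity of the pressure \cite{LML72}. Lemma \ref{LEM:CONVEX} is a finite volume form of that argument, close to the bounds on surface tension in \cite{AW90,AP19}. Improving a coupling by resampling blocks goes back to \cite{DS85}. The passage from strict comparison to generic uniqueness is familiar from the level set flow \cite{ES91}. The graphical constructions follow \cite{KM00,GK06}. The exponent $d-1$ comes from Schonmann's analysis of nucleation in the Ising model \cite{Sch94}: we adapt the path bound on the relaxation time (see also \cite{Mar99}) and his restricted ensemble. For the long-time behaviour of translation invariant states of the environment alone, see \cite{JKSZ25}.

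Our results do not contain those of \cite{FK17a}, where the rates may be unbounded and non-monotone. In particular, repulsive environments at large activity are not covered.

Section two contains the assumptions and the results. Examples are given in section three, and one of them shows that the results are sharp. Section four deals with the environment for a frozen system. The averaging principle is proved in section five.

\section{Statement of the results}

\subsection{Configuration spaces}
Throughout $d\ge2$, $|x|$ is the maximum norm, $\Lambda_R(x)=\{y: |y-x|\le R\}$ and $\Lambda_R=\Lambda_R(0)$. Let $\Gamma$ be the space of locally finite subsets of $\R^d$, and write $\gamma=(\gamma^+,\gamma^-)\in\Gamma^2$ for the configurations of the system and the environment. The cardinality of a finite set $\eta$ is $|\eta|$. The Lebesgue--Poisson measure $\lambda$ is given on configurations with $n$ points by $\frac1{n!}dx_1\cdots dx_n$.

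A function is \emph{local} if it depends only on the points in some bounded set, and \emph{increasing} if it is so with respect to inclusion. We write $\mu\preceq\mu'$ if $\mu(f)\le\mu'(f)$ for all bounded, local, increasing $f$. Trajectories are ordered by inclusion at all times. Convergence \emph{locally in total variation} means that the restrictions to each $\Lambda_r$ converge in total variation. All functions are measurable, and $A\ge2$ is a fixed constant.

\subsection{The environment}
The environment is a Glauber dynamics with activity $z>0$,
\[
 (L^-F)(\gamma)=\sum_{x\in\gamma^-}\big(F(\gamma^+,\gamma^-\setminus x)-F(\gamma)\big)+z\int_{\R^d}p(x,\gamma)\big(F(\gamma^+,\gamma^-\cup x)-F(\gamma)\big)dx .
\]
We impose the following conditions.
\begin{enumerate}
\item[(E1)] $1\le p\le A$, and $p(x,\gamma)$ depends on $\gamma$ only through $\gamma^\pm\cap\Lambda_1(x)$.
\item[(E2)] $p(x,\gamma^+,\gamma^-)\,p(y,\gamma^+,\gamma^-\cup x)$ is symmetric in $x$ and $y$.
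\item[(E3)] $p$ is increasing in $\gamma^+$ and in $\gamma^-$.
\end{enumerate}
Any positive lower bound and any finite range reduce to (E1) by scaling. Condition (E2) is detailed balance. It says that, for $\eta=\{x_1,\dots,x_n\}$, the weight
\[
 W(\eta\,|\,\gamma^+,\zeta)=\prod_{i=1}^n p\big(x_i,\gamma^+,\zeta\cup\{x_1,\dots,x_{i-1}\}\big)
\]
does not depend on the order of the points. Let $\G_z(\gamma^+)$ be the set of Gibbs measures. These are the probability measures on $\Gamma$ under which, for each bounded $\Delta$, the configuration $\eta$ in $\Delta$, given the configuration $\zeta$ outside, has law proportional to $z^{|\eta|}W(\eta|\gamma^+,\zeta)\,d\lambda(\eta)$.

The dynamics is driven by a Poisson process of \emph{candidates} $(x,s,u,l)\in\R^d\times\R\times(0,\infty)^2$ with intensity $dx\,ds\,du\,e^{-l}dl$. A candidate is \emph{alive} during $[s,s+l)$. It is accepted, and is then a particle while alive, if $u\le zp(x,\gamma)$ for the configuration $\gamma$ just before time $s$. Initial particles have independent unit exponential lifetimes.

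\begin{theorem}\label{TH:ENV}
Suppose that (E1) -- (E3) hold, and fix any $\gamma^+\in\Gamma$.
\begin{enumerate}
\item[(a)] $\G_z(\gamma^+)$ has a smallest element $\mu_z^\dn(\cdot|\gamma^+)$ and a largest element $\mu_z^\up(\cdot|\gamma^+)$.
\item[(b)] If $z<z'$, then $\mu_z^\up(\cdot|\gamma^+)\preceq\mu_{z'}^\dn(\cdot|\gamma^+)$.
\item[(c)] For all but countably many $z$ the Gibbs measure is unique, and the law of the environment converges to it as $t\to\infty$, locally in total variation, from every initial state.
\end{enumerate}
\end{theorem}

When the Gibbs measure is unique we denote it by $\mu_{\rm inv}(\cdot|\gamma^+)$.

\subsection{The system}
The system has the Markov operator
\[
 (L^+F)(\gamma)=\sum_{x\in\gamma^+}d^+(x,\gamma)\big(F(\gamma^+\setminus x,\gamma^-)-F(\gamma)\big)+\int_{\R^d}b^+(x,\gamma)\big(F(\gamma^+\cup x,\gamma^-)-F(\gamma)\big)dx .
\]
The rates and the initial state $\mu_0$ on $\Gamma^2$ satisfy:
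\begin{enumerate}
\item[(S1)] $0\le b^+,d^+\le A$, and both depend on $\gamma$ only through $\gamma^\pm\cap\Lambda_1(x)$.
\item[(S2)] $b^+$ is increasing and $d^+$ is decreasing in $\gamma^+$ and in $\gamma^-$.
\item[(S3)] $\sup_x\int|\gamma^\pm\cap\Lambda_1(x)|^n\,d\mu_0(\gamma)<\infty$ for all $n\in\N$.
\end{enumerate}
Condition (S3) follows from the Ruelle bound used in \cite{FK17a}. The first marginal of $\mu_0$ is denoted by $\mu_0^+$.

The system is driven by \emph{events}. Birth events form a Poisson process on $\R^d\times(0,\infty)$ with intensity $A\,dx\,dt$. Their positions and the initial particles of the system are called \emph{sites}. Each site carries an independent Poisson process of death events on $(0,\infty)$ with rate $A$. Each event has an independent mark, uniform on $[0,A]$. An event at $(x,t)$ is executed, i.e.\ $x$ is added or (if present) removed, when its mark does not exceed a \emph{threshold}.

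For the process with operator $L^++\frac1\e L^-$, the threshold is $b^+(x,\gamma)$ or $d^+(x,\gamma)$ at the current configuration, and the candidates with $s>0$ are used on the time scale $t=\e s$. These rules define a unique process (see Step 1 in section five). We write $X^\e=X^{\e,z}$ for its first component and $\mu^\e_t$ for its law on $\Gamma^2$ at time $t$.

\subsection{The averaged process}
From now on (E1) -- (E3) and (S1) -- (S3) are assumed. A \emph{solution of the averaged equation} is a process $X$, started from the initial configuration of the system and driven by the events, with the following property. The threshold at each event $(x,t)$ is the integral of $b^+(x,X_{t-},\cdot)$, respectively $d^+(x,X_{t-},\cdot)$, against some element of $\G_z(X_{t-})$. This element may be chosen in any way.

Where the Gibbs measure is unique, let $\overline L$ be the birth-and-death operator with rates
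\[
 \overline b(x,\gamma^+)=\int b^+(x,\gamma)\,\mu_{\rm inv}(d\gamma^-|\gamma^+),\qquad
 \overline d(x,\gamma^+)=\int d^+(x,\gamma)\,\mu_{\rm inv}(d\gamma^-|\gamma^+).
\]

\begin{theorem}\label{TH:AV}
There is an at most countable set $\mathcal Z\subset(0,\infty)$, depending only on the rates and on $\mu_0^+$, such that the following holds for $z\notin\mathcal Z$.
\begin{enumerate}
\item[(a)] The averaged equation has almost surely exactly one solution $\overline X=\overline X^z$. It is a time-homogeneous Markov process.
\item[(b)] For almost every $t$, the set $\G_z(\overline X_t)$ is almost surely a singleton.
\item[(c)] The laws $\overline\mu_t$ of $\overline X_t$ satisfy $\overline\mu_t(F)=\mu_0^+(F)+\int_0^t\overline\mu_s(\overline LF)\,ds$ for all bounded local $F$.
\end{enumerate}
\end{theorem}

\subsection{Stochastic averaging principle}
We can now state the main result.

\begin{theorem}\label{TH:MAIN}
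Let $z\notin\mathcal Z$. Then, as $\e\to0$:
\begin{enumerate}
\item[(a)] For all $r,T>0$ the law of $(X^\e_t\cap\Lambda_r)_{t\le T}$ converges in total variation to the law of $(\overline X_t\cap\Lambda_r)_{t\le T}$.
\item[(b)] For almost every $t>0$, $\mu_t^\e$ converges locally in total variation to $\overline\mu_t(d\gamma^+)\,\mu_{\rm inv}(d\gamma^-|\gamma^+)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{TH:RATE}
\begin{enumerate}
\item[(a)] Let $I\subset(0,\infty)$ be a compact interval and $r\ge1$. There is $C<\infty$ such that, for all $T\ge1$, all $\e<e^{-3}$ and every increasing functional $F$ of the trajectory in $\Lambda_r\times[0,T]$ with values in $[0,1]$,
\begin{equation}\label{EQ:RATE}
 \int_I\big|\E F(X^{\e,z})-\E F(\overline X^z)\big|\,dz\le C\,\frac{\log T+\log\log\frac1\e}{(\log\frac1\e)^{1/(d-1)}} .
\end{equation}
\item[(b)] In every dimension $d\ge2$ there are rates, $\mu_0$, $I$ and $F$, with $r=T=1$, for which the left-hand side of \eqref{EQ:RATE} is at least $c(\log\frac1\e)^{-1/(d-1)}$ for some $c>0$ and all small $\e$.
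\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] The number of sites that appear in $\Lambda_r$ up to time $T$ has all moments. Hence Theorem \ref{TH:MAIN}.(a) gives $\mu_t^\e(F)\to\overline\mu_t(F)$, uniformly on compacts in $t$, for the polynomial observables $F$ of $\gamma^+$ considered in \cite{FK17a}.
\item[(ii)] The limit does not depend on the initial state of the environment. Thus, for $z\notin\mathcal Z$, the environment shows no hysteresis on the time scale of the system.
\item[(iii)] The bound \eqref{EQ:RATE} tends to zero also for growing horizons $T=T_\e$, as long as $\log T_\e=o((\log\frac1\e)^{1/(d-1)})$. We make no claim beyond such times.
\end{enumerate}
\end{remark}

\section{Examples}

\subsection{A population in a Widom--Rowlinson environment}
Let $B(x)$ be the Euclidean ball of radius $\frac12$ about $x$, let $v$ be its volume, and let $\beta,\theta>0$. Put
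\begin{align*}
 p(x,\gamma)&=g(x,\gamma^+)\exp\Big(\beta\,{\rm vol}\Big(B(x)\cap\bigcup_{y\in\gamma^-}B(y)\Big)\Big),\\
 g(x,\gamma^+)&=\exp\Big(\theta\,{\rm vol}\Big((x+[0,1)^d)\cap\bigcup_{y\in\gamma^+}(y+[0,\tfrac12)^d)\Big)\Big).
\end{align*}
Then (E1) -- (E3) hold with $A=2e^{\beta v+\theta}$. The environment is an area-interaction fluid whose activity is raised by the system. For the system one may take any rates satisfying (S1) and (S2). An example is a contact process favoured by the fluid,
\[
 b^+(x,\gamma)=\min\big\{A,\ |\gamma^+\cap\Lambda_1(x)|\,(1+|\gamma^-\cap\Lambda_1(x)|)\big\},\qquad d^+(x,\gamma)=1+e^{-|\gamma^-\cap\Lambda_1(x)|}.
\]
For $g\equiv1$ and large $\beta$, the fluid has two distinct Gibbs measures at $z_c=\beta e^{-\beta v}$ \cite{Rue71,CCK95}. If $\gamma^+$ is $\Z^d$-periodic, then $g(\cdot,\gamma^+)$ is constant, and every value in $[e^{\theta2^{-d}},e^\theta]$ occurs. So for \emph{every} $z\in[z_ce^{-\theta},z_ce^{-\theta2^{-d}}]$ some configuration of the system makes the environment non-ergodic. Theorem \ref{TH:MAIN} applies to all but countably many of these activities.

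\subsection{An environment of Ising type. Proof of Theorem \ref{TH:RATE}.(b)}
Divide $\R^d$ into cells $Q_i=\frac12(i+[0,1)^d)$, $i\in\Z^d$, and let $\sigma\subset\Z^d$ be the set of cells occupied by the environment. Call an edge of $\Z^d$ covered if it has an endpoint in $\sigma$. For $x\in Q_i$ set
\[
 p(x,\gamma)=\exp\big(\beta\cdot\#\{\text{covered edges at }i\}\big),\qquad b^+(x,\gamma)=\1_{\{i\in\sigma\}},\qquad d^+=0 .
\]
Conditions (E1) -- (E3), (S1) and (S2) hold, and $W(\eta|\gamma^+,\emptyset)=\exp(2d\beta|\eta|-\beta\,\#\{\text{covered edges}\})$. The number of covered edges is $d|\sigma|+\frac12|\partial\sigma|$, where $\partial$ denotes the edge boundary. Integrating out the particles, we find that $\sigma$ has the Ising weight
\[
 \exp\Big(h|\sigma|-\frac\beta2|\partial\sigma|\Big),\qquad h=h(z)=\log\big(e^{2^{-d}e^{2d\beta}z}-1\big)-\beta d .
\]
Given $\sigma$, the occupied cells carry independent Poisson configurations conditioned to be non-empty. Let $h(z_c)=0$, and let $\beta$ be large. We use the following standard facts (see \cite{FV17}). At $h=0$ there are two phases with different densities. For $h>0$ the Gibbs measure is unique and $\P(0\in\sigma)\ge\frac12$. A finite set $D\subset\Z^d$ satisfies $|D|^{(d-1)/d}\le|\partial D|$. Finally, at most $K^n$ finite connected sets $D\ni0$ with connected complement have $|\partial D|=n$, where $K=K(d)$.

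\medskip\noindent\emph{An exceptional activity.} At $z=z_c$ start the system from $\emptyset$ and the environment from $\mu_z^\dn$ or $\mu_z^\up$. Both states are stationary (see section four). For every $\e$, the expected number of particles of $X_1^\e$ in $Q_0$ equals $2^{-d}\P(0\in\sigma)$, which differs between the two cases. Hence $z_c\in\mathcal Z$, and the exceptional set cannot be dropped from Theorem \ref{TH:MAIN}.

\medskip\noindent\emph{The lower bound.} Start both components from $\emptyset$, and let $F=\1_{\{X_1\cap Q_0\ne\emptyset\}}$. For $h>0$ we have $\E F(\overline X)\ge1-e^{-2^{-d-1}}\ge2^{-d-2}$. We claim that, for small $\e$,
\begin{equation}\label{EQ:META}
 \sup_{s\le1/\e}\P(0\in\sigma_s)\le\tfrac18\qquad\text{whenever } h>0\text{ and } h^{1-d}\ge4d(4d+2)\log\tfrac1\e ,
\end{equation}
where $s$ is the time of the environment. This gives $\E F(X^\e)\le2^{-d-3}$ on an interval of activities of length at least $c(\log\frac1\e)^{-1/(d-1)}$. Theorem \ref{TH:RATE}.(b) follows with $I=[z_c,2z_c]$.

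To prove \eqref{EQ:META}, restrict the environment to the $N=O(\e^{-2d})$ cells with $|i|\le\e^{-2}$, with empty boundary condition. This changes $Q_0$ before time $1/\e$ only if there is a time-ordered chain of $n=\lfloor\e^{-2}/4\rfloor$ candidates with marks $u\le zA$, successive distances at most one, and last element in $Q_0$. The expected number of such chains is at most $(C/\e)^n/n!\to0$.

For a connected component $D_0$ of $\sigma$, its \emph{filling} is the union of $D_0$ and the finite components of $\Z^d\setminus D_0$. Let $\pi$ be the finite volume Gibbs measure conditioned on the event $\mathcal R$ that all fillings have at most $h^{-d}$ elements. For such a filling $D$ we have $h|D|\le|\partial D|$. Exchanging occupied and empty cells inside $D$ removes $\partial D$ from $\partial\sigma$ and does not leave $\mathcal R$. Therefore
\[
 \pi(D\text{ is a filling})\le e^{-(\beta/2-1)|\partial D|}.
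\]
For large $\beta$ it follows that $\pi(0\in\sigma)\le\frac1{16}$, and that some filling has $|\partial D|\ge k$ with probability at most $Ne^{-k}$.

Deaths never lead out of $\mathcal R$. A birth that leads out of $\mathcal R$ creates a filling with at least $h^{1-d}$ boundary edges. Each of these edges belongs to the boundary of the new cell or of one of at most $2d$ old fillings. Hence, for small $h$, some old filling has $|\partial D|\ge h^{1-d}/(4d)$.

The dynamics in which such births are suppressed is reversible for $\pi$. If it is started from $\pi$, the expected number of suppressed births up to time $1/\e$ is at most $C\e^{-1}N^2e^{-h^{1-d}/(4d)}\le C\e$. Until the first suppression, this dynamics contains the one started from $\emptyset$. This proves \eqref{EQ:META}.\qed

\section{Proof of Theorem \ref{TH:ENV}}

In this section the configuration $\gamma$ of the system is frozen, and $\xi,\eta,\zeta$ denote configurations of the environment.

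\subsection{Extremal states}
Let $a\ge0$ be a bounded function with bounded support. Consider the process in which a candidate at $y$ is accepted if $u\le a(y)p(y,\gamma,\xi)$. Only candidates in the support of $a$ with $u\le A\sup a$ matter. There are arbitrarily early times at which none of these is alive. Starting from $\emptyset$ at such a time defines a stationary process. By (E2) it is reversible, and its law at a fixed time is $Z^{-1}w\,d\lambda$, where
\[
 w(\xi)=W(\xi|\gamma,\emptyset)\prod_{y\in\xi}a(y).
\]
The same construction works with a fixed boundary condition. By (E3) and induction over the candidates, the process is increasing in $a$, in $\gamma$ and in the boundary condition.

For $R\in\N$ and $x\in\R^d$ we use the two functions
\[
 a^\dn=z\1_{\Lambda_R(x)},\qquad a^\up=z\1_{\Lambda_R(x)}+zA\,\1_{\Lambda_{R+1}(x)\setminus\Lambda_R(x)} ,
\]
and we call the resulting processes the \emph{lower} and the \emph{upper process}. The values of their stationary versions at time zero are $\xi^\dn_{R,x}(\gamma)$ and $\xi^\up_{R,x}(\gamma)$, with laws $G^{\dn,z}_{R,x}(\cdot|\gamma)$ and $G^{\up,z}_{R,x}(\cdot|\gamma)$. They depend only on $\gamma\cap\Lambda_{R+2}(x)$. We omit $x$ when $x=0$.

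\begin{lemma}\label{LEM:ORDER}
Let $(\xi_s)$ be any process in which, during some time interval, a candidate at $y\in\Lambda_{R+1}(x)$ is accepted if and only if $u\le zp(y,\gamma,\xi_{s-})$. If $\xi_s\cap\Lambda_{R+1}(x)$ lies between the lower and the upper process at the beginning of the interval, then it does so throughout.
\end{lemma}
\begin{proof}
Deaths preserve the inclusions. For a candidate in $\Lambda_R(x)$ the rate depends only on $\Lambda_{R+1}(x)$, and (E3) applies. A candidate in the outer layer is never accepted by the lower process. It is accepted by the upper process whenever $u\le zA$, and hence whenever it is accepted by $\xi$.
\end{proof}

Apply the lemma from a time at which no candidate in $\Lambda_{R+1}(x)$ with $u\le zA^2$ is alive. If $\Lambda_{R+1}(x)\subset\Lambda_{R'}(x')$, we get
\begin{equation}\label{EQ:NEST}
 \xi^\dn_{R,x}\subset\xi^\dn_{R',x'}\subset\xi^\up_{R',x'}\subset\xi^\up_{R,x}\qquad\text{on }\Lambda_{R+1}(x).
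\end{equation}
Thus the monotone limits $\xi^\dn(\gamma)$ and $\xi^\up(\gamma)$ as $R\to\infty$ exist, and they do not depend on $x$. On a bounded set the sequences are eventually constant. Since $p$ has finite range, the laws $\mu_z^\dn(\cdot|\gamma)$ and $\mu_z^\up(\cdot|\gamma)$ of the limits are Gibbs measures, and they are stationary for the environment.

Under any Gibbs measure, the conditional law in $\Lambda_{R+1}$ is the stationary law of the dynamics with the outside frozen. By Lemma \ref{LEM:ORDER} it lies between $G_R^{\dn,z}$ and $G_R^{\up,z}$. Letting $R\to\infty$ proves Theorem \ref{TH:ENV}.(a).

\subsection{Comparison of two activities}
The next lemma shows that each boundary particle in the wrong order produces, on average, a bounded number of such particles inside. The bound does not depend on the size of the domain.

\begin{lemma}\label{LEM:CONVEX}
Let $\Delta$ be bounded. Let $\eta_y^\zeta$ be the value at time zero of the stationary process in $\Delta$ with activity $y>0$ and boundary condition $\zeta\subset\Delta^c$. Let $k$ be the number of points of $\zeta\setminus\zeta'$ within distance one of $\Delta$. Then, for $z<z'$,
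\[
 \E\,\big|\eta_z^\zeta\setminus\eta_{z'}^{\zeta'}\big|\le\frac{k\log A}{\log(z'/z)} .
\]
\end{lemma}
\begin{proof}
Put $\zeta_0=\zeta\cap\zeta'$, and let $Z_y^\zeta=\int y^{|\eta|}W(\eta|\gamma,\zeta)\,d\lambda(\eta)$ be the partition function in $\Delta$. For every $y\in[z,z']$, monotonicity gives
\[
 \eta_z^\zeta\subset\eta_y^\zeta,\qquad \eta_y^{\zeta_0}\subset\eta_{z'}^{\zeta'},\qquad \eta_y^{\zeta_0}\subset\eta_y^\zeta .
\]
Hence
\[
 \E\big|\eta_z^\zeta\setminus\eta_{z'}^{\zeta'}\big|\le\E|\eta_y^\zeta|-\E|\eta_y^{\zeta_0}|=y\,\frac{d}{dy}\log\frac{Z_y^\zeta}{Z_y^{\zeta_0}} .
\]
By (E2), adding a point $x$ to a boundary condition $\omega$ multiplies $W(\eta|\gamma,\omega)$ by $p(x,\gamma,\omega\cup\eta)/p(x,\gamma,\omega)$. This ratio lies in $[1,A]$, and it equals one if $x$ is at distance more than one from $\Delta$. So $1\le Z_y^\zeta/Z_y^{\zeta_0}\le A^k$ for all $y$. Now integrate the inequality against $dy/y$ over $[z,z']$.
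\end{proof}

\begin{proposition}\label{PROP:STATIC}
Let $z'=ze^\delta$ with $\delta>0$, and let $\ell=\lceil2\delta^{-1}\log A\rceil$. Let $1\le r\le R$, and let $f:\Gamma\to[0,1]$ be increasing and depend only on $\Lambda_r(x)$. Then, for every $\gamma$,
\[
 G_{R,x}^{\up,z}(f|\gamma)-G_{R,x}^{\dn,z'}(f|\gamma)\le zA(2R)^d\,2^{-\lfloor(R-r)/\ell\rfloor}.
\]
\end{proposition}
\begin{proof}
Take $x=0$. For a coupling $(\xi,\xi')$ of the two measures put $D=\xi\setminus\xi'$. Every coupling satisfies $\E|D\cap\Lambda_R|\le zA(2R)^d$.

Suppose that some coupling has $\E|D\cap\Lambda_n|\le m$, where $\ell<n\le R$. One of the $\ell$ shells $\Lambda_{j+1}\setminus\Lambda_j$, $n-\ell\le j<n$, contains on average at most $m/\ell$ points of $D$. Keep $\xi$ and $\xi'$ outside $\Lambda_j$. Inside $\Lambda_j$ replace them by $\eta_z^{\xi\setminus\Lambda_j}$ and $\eta_{z'}^{\xi'\setminus\Lambda_j}$, built from an independent copy of the candidates. Each component has been resampled from its conditional law, so the result is again a coupling. By Lemma \ref{LEM:CONVEX} it satisfies
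\[
 \E|D\cap\Lambda_{n-\ell}|\le\frac{\log A}\delta\cdot\frac m\ell\le\frac m2 .
\]
Repeat this $\lfloor(R-r)/\ell\rfloor$ times, and use $f(\xi)-f(\xi')\le|D\cap\Lambda_r|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:ENV}.(b) and (c)]
Letting $R\to\infty$ in Proposition \ref{PROP:STATIC} gives (b). For (c) put
\begin{equation}\label{EQ:FN}
 f_n(\xi)=\frac{|\xi\cap\Lambda_n|}{1+|\xi\cap\Lambda_n|}.
\end{equation}
By (b), the open intervals $(\mu_z^\dn(f_n|\gamma),\mu_z^\up(f_n|\gamma))$ are disjoint for different $z$. So for all but countably many $z$ they are empty for every $n$. As $\xi^\dn\subset\xi^\up$, this forces $\xi^\dn=\xi^\up$ almost surely, and the Gibbs measure is unique.

Now start the environment from any state, and fix $R$. Let $s$ be the last of the times $t-1,t-2,\dots$ at which no candidate in $\Lambda_{R+1}$ with $u\le zA^2$ is alive. The law of $t-s$ does not depend on $t$. Hence, with probability tending to one as $t\to\infty$, we have $s>0$ and the initial particles in $\Lambda_{R+1}$ are dead at time $s$. By Lemma \ref{LEM:ORDER}, the environment at time $t$ then lies between the stationary lower and upper processes. These agree on $\Lambda_r$ with probability tending to one as $R\to\infty$.
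\end{proof}

\subsection{Relaxation in a cube}
The rate of averaging requires the following bound, in which $R^{d-1}$ appears instead of the volume.

\begin{lemma}\label{LEM:GAP}
Let $z$ range over a compact subset of $(0,\infty)$. Start the lower process from $\emptyset$, and the upper process from a Poisson configuration in $\Lambda_{R+1}(x)$ with constant intensity at most $zA$. At time $\tau$ their laws are within total variation distance
\[
 \vartheta(R,\tau)=\exp\big(CR^d-\tau e^{-CR^{d-1}}\big)
\]
of $G^{\dn,z}_{R,x}(\cdot|\gamma)$ and $G^{\up,z}_{R,x}(\cdot|\gamma)$, respectively. The constant $C$ does not depend on $R,x,\gamma,\tau$.
\end{lemma}
\begin{proof}
Let $G=Z^{-1}w\,d\lambda$ be either measure. Note that $w(\xi\cup y)\le zA^2w(\xi)$. The initial laws have densities with respect to $G$ that are bounded by $ZA^{|\xi|}$. Since $G$ is dominated by a Poisson measure with intensity $zA^2$, these densities have $L^2(G)$-norm at most $e^{CR^d}$. By reversibility it suffices to prove the Poincar\'e inequality
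\begin{equation}\label{EQ:POINCARE}
 {\rm Var}_G(f)\le e^{CR^{d-1}}\mathcal D(f),\qquad\mathcal D(f)=\int\sum_{y\in\xi}\big(f(\xi)-f(\xi\setminus y)\big)^2dG(\xi).
\end{equation}
Cut $\Lambda_{R+1}(x)$ into $m=2R+2$ parallel half-open slabs $S_1,\dots,S_m$ of thickness one. Put $S_0=S_{m+1}=\emptyset$ and $B=zA^2m^{d-1}$.

We first bound the cost of emptying a slab $S$. For $\zeta\subset S^c$ and $x_1,x_2,\ldots\in S$, let $f_k$ and $w_k$ be the values of $f$ and $w$ at $\zeta\cup\{x_1,\dots,x_k\}$. Set
\[
 J_k=Z^{-1}\iint w_k(f_k-f_{k-1})^2\,dx_1\cdots dx_k\,d\lambda(\zeta),
\]
so that $\sum_kJ_k/(k-1)!\le\mathcal D(f)$. We have $(f_n-f_0)^2\le n\sum_{k\le n}(f_k-f_{k-1})^2$. Integrating out $x_{k+1},\dots,x_n$ and using $(n-1)!\ge(k-1)!\,(n-k)!$, we obtain
\begin{equation}\label{EQ:SLAB}
 \int\big(f(\xi)-f(\xi\setminus S)\big)^2dG\le\sum_{k\ge1}\sum_{n\ge k}\frac{B^{n-k}}{(n-1)!}J_k\le e^B\mathcal D(f).
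\end{equation}

Next let $\xi,\xi'$ be independent with law $G$. Let $H_j$ agree with $\xi'$ to the left of $S_j$, agree with $\xi$ to the right of $S_j$, and be empty in $S_j$. Then $H_0=\xi$, $H_{m+1}=\xi'$ and $H_j\setminus S_{j+1}=H_{j+1}\setminus S_j$.

If $S_j$ is empty, $w$ factorizes into the weights of the left and the right part. Let $Z_l,Z_r$ be the corresponding partition functions, so that $Z\ge Z_lZ_r$. Integrating out the points in $S_j$ costs at most a factor $e^B$. So the left part of $\xi'$ has density at most $e^BwZ_r/Z$ with respect to $\lambda$, and the right part of $\xi$ has density at most $e^BwZ_l/Z$. Hence the law of $H_j$ is at most $e^{2B}G$.

The difference $f(\xi)-f(\xi')$ is a sum of $2m+2$ terms of the form $\pm(f(H_j)-f(H_j\setminus S))$. By \eqref{EQ:SLAB} we get ${\rm Var}_G(f)\le(2m+2)^2e^{3B}\mathcal D(f)$, which is \eqref{EQ:POINCARE}.
\end{proof}

\section{Proof: Stochastic averaging principle}

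Let $T\ge1$ and $R\in\N$, and put $M=TR$. We consider only events up to time $T$ at sites that appear up to time $T$. Let $\mathcal H$ be the $\sigma$-algebra generated by the initial configuration and by the types, positions and times of these events, but not by their marks. Constants $C$ depend only on $d$, $A$, the bounds in (S3) and a compact interval containing the activities.

\subsection*{Step 1. Domain of dependence}
The \emph{cluster} $\mathcal C_R$ is the smallest set of events which contains all events in $\Lambda_{R+2}$ and, together with an event at $(x,t)$, all earlier events in $\Lambda_{R+2}(x)$.

\begin{lemma}\label{LEM:CLUSTER}
Let $L=M^{d+5}$ and $q=d(d+5)+4$. With probability at least $1-C/M$, the cube $\Lambda_L$ contains $\mathcal C_R$ and contains at most $M^q$ events.
\end{lemma}
\begin{proof}
We may assume that $M$ is large. By (S3), the number of events in a unit cube has $n$-th moment at most $C_nT^{2n}$. So it exceeds $M^3$ with probability at most $C_nM^{-n}$. Take $n=d(d+5)+1$. With probability at least $1-C/M$, every unit lattice cube meeting $\Lambda_L$ then contains at most $M^3$ events, and $\Lambda_L$ contains at most $M^q$.

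Condition on the positions of the events. Their times are then independent and uniform on $[0,T]$. Let $k=\lceil8^{d+1}M^{d+3}\rceil$, so that $k(R+2)\le L$. There are at most $(8^dM^{d+3})^k$ sequences of $k$ distinct events which start in $\Lambda_{R+2}$ and have steps of length at most $R+2$. Each has decreasing times with probability $1/k!$. So one of them has decreasing times with probability at most $(e/8)^k$. If none has, then $\mathcal C_R\subset\Lambda_L$.
\end{proof}

Since $\mathcal C_R$ increases with $R$, all clusters are almost surely finite. Hence thresholds of finite range define a unique process, by induction along the clusters. For fixed $\e$ we may count the candidates with $u\le zA$ and $0<s\le T/\e$ among the events. The same argument then constructs the process with operator $L^++\frac1\e L^-$, and likewise the environment for a frozen system.

\subsection*{Step 2. Upper and lower averaged dynamics}
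For $\ast\in\{\dn,\up\}$ put
\[
 b_R^{\ast,z}(x,\gamma)=\int b^+(x,\gamma,\xi)\,G^{\ast,z}_{R,x}(d\xi|\gamma),\qquad
 d_R^{\ast,z}(x,\gamma)=\int d^+(x,\gamma,\xi)\,G^{\ast,z}_{R,x}(d\xi|\gamma).
\]
These rates have range $R+2$. The birth rates increase and the death rates decrease in $\gamma$ and in $z$. Let $Y_R^{\ast,z}$ be the process with these thresholds, started from the initial configuration of the system. Induction along the clusters gives the following comparison.
\begin{itemize}
\item[(C)] If a process $X$ with the same initial configuration has birth thresholds at most $b_R^{\up,z}(x,X_{t-})$ and death thresholds at least $d_R^{\up,z}(x,X_{t-})$, then $X\subset Y_R^{\up,z}$. Symmetrically, birth thresholds at least $b_R^{\dn,z}(x,X_{t-})$ and death thresholds at most $d_R^{\dn,z}(x,X_{t-})$ imply $X\supset Y_R^{\dn,z}$.
\end{itemize}
By \eqref{EQ:NEST} and (C), as $R\to\infty$ the processes $Y_R^{\dn,z}$ increase to a limit $Y^{\dn,z}$, and the processes $Y_R^{\up,z}$ decrease to a limit $Y^{\up,z}\supset Y^{\dn,z}$. A bounded region of space-time contains finitely many events, so there the sequences are eventually constant.

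\begin{proposition}\label{PROP:DYN}
Let $z'=ze^\delta$ with $0<\delta\le1$. For some $c=c(A)>0$,
\[
 \P\big(Y_R^{\up,z}\subset Y_R^{\dn,z'}\text{ on }\Lambda_R\times[0,T]\big)\ge1-C/M-CM^{q+d}e^{-c\delta R}.
\]
Consequently $Y^{\up,z}\subset Y^{\dn,z'}$ almost surely whenever $z<z'$.
\end{proposition}
\begin{proof}
Write $Y=Y_R^{\up,z}$ and $Y'=Y_R^{\dn,z'}$. Call a birth event at $(x,t)$ with mark $u$ \emph{faulty} if
\[
 b_R^{\dn,z'}(x,Y_{t-})<u\le b_R^{\up,z}(x,Y_{t-}),
\]
and call a death event faulty if $d_R^{\up,z}(x,Y_{t-})<u\le d_R^{\dn,z'}(x,Y_{t-})$. Apply Proposition \ref{PROP:STATIC} to $b^+/A$ and to $1-d^+/A$. Since it holds for every configuration of the system, each event is faulty, given $\mathcal H$, with probability at most $CR^de^{-c\delta R}$. By Lemma \ref{LEM:CLUSTER}, no event of $\mathcal C_R$ is faulty with at least the stated probability.

In that case go through $\mathcal C_R$ in chronological order. Suppose that $Y\subset Y'$ on $\Lambda_{R+2}(x)$ just before an event at $x$. If $Y$ executes a birth, then $u\le b_R^{\dn,z'}(x,Y_{t-})\le b_R^{\dn,z'}(x,Y'_{t-})$, so $Y'$ executes it too. In the same way a death executed by $Y'$ is executed by $Y$. This proves the bound.

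Letting $R\to\infty$ gives the last assertion for $\delta\le1$. Larger $\delta$ follow by monotonicity in $z$.
\end{proof}

\subsection*{Step 3. Construction of the averaged dynamics}
\begin{proof}[Proof of Theorem \ref{TH:AV}]
With $f_n$ from \eqref{EQ:FN} set
\[
 m_n^\ast(z)=\int_0^n\E\Big[f_n(Y_t^{\ast,z})+\mu_z^\ast\big(f_n\,\big|\,Y_t^{\ast,z}\big)\Big]dt .
\]
Proposition \ref{PROP:DYN}, Theorem \ref{TH:ENV}.(b) and the monotonicity of $\mu_z^\ast(\cdot|\gamma)$ in $\gamma$ give
\[
 m_n^\dn(z)\le m_n^\up(z)\le m_n^\dn(z')\qquad\text{for }z<z' .
\]
Hence $\mathcal Z=\{z: m_n^\dn(z)<m_n^\up(z)\text{ for some }n\}$ is at most countable. It depends only on the rates and on $\mu_0^+$.

Let $z\notin\mathcal Z$, and drop $z$ from the notation. Both terms in $m_n^\ast$ are ordered, so both agree. The first term gives $Y_t^\dn=Y_t^\up$ for almost all $t$, and then for all $t$, because the trajectories are locally piecewise constant and right continuous. Call this process $\overline X$. The second term gives (b).

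By Theorem \ref{TH:ENV}.(a), \eqref{EQ:NEST} and (C), every solution of the averaged equation lies between $Y_R^\dn$ and $Y_R^\up$ for all $R$. So it equals $\overline X$.

To see that $\overline X$ is a solution, let $b^\up$ and $d^\up$ be the rates averaged against $\mu_z^\up$. At an event $(x,t)$ we have, for all $R$,
\begin{align*}
 b_R^\dn(x,Y^\dn_{R,t-})&\le b^\up(x,\overline X_{t-})\le b_R^\up(x,Y^\up_{R,t-}),\\
 d_R^\up(x,Y^\up_{R,t-})&\le d^\up(x,\overline X_{t-})\le d_R^\dn(x,Y^\dn_{R,t-}).
\end{align*}
If the mark of a birth event is at most $b^\up(x,\overline X_{t-})$, then every $Y_R^\up$ executes the event, and hence so does $\overline X$. Otherwise no $Y_R^\dn$ executes it, and neither does $\overline X$. Deaths are treated in the same way. So $\overline X$ has the thresholds $b^\up,d^\up$. Assertion (c) now follows from (b) and the compensation formula for the events.

Finally fix $t$, and let $\widetilde Y_R^\ast$ be the process with thresholds $b_R^\ast,d_R^\ast$ restarted at time $t$ from $\overline X_t$. After time $t$ we have $Y_R^\dn\subset\widetilde Y_R^\dn\subset\widetilde Y_R^\up\subset Y_R^\up$. So $\overline X=\lim_R\widetilde Y_R^\up$ after time $t$. This limit is a function of $\overline X_t$ and of the later events, and the function does not depend on $t$. The Markov property follows.
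\end{proof}

\subsection*{Step 4. Elimination of the environment}
Fix $r\le R$ and $t_*\in(0,T]$. Let $O^\e$ be the pair consisting of the trajectory of $X^\e$ in $\Lambda_r\times[0,T]$ and of the environment in $\Lambda_r$ at time $t_*$. Let $O_R^\ast$ be the analogous pair formed from $Y_R^\ast$ and $\xi_R^\ast(Y^\ast_{R,t_*})$, where $\xi^\ast_R$ is built from an independent copy of the candidates. Pairs are ordered by inclusion.

\begin{proposition}\label{PROP:FREEZE}
Let $\sqrt\e<t_*$ and $\tau=\frac12\e^{-1/2}$, and put $\rho=C/M+CM^{2q}\big(\sqrt\e+\vartheta(R,\tau)\big)$. On the probability space of $X^\e$ there are random pairs $\widehat O^\dn\subset\widehat O^\up$ such that:
\begin{enumerate}
\item[(i)] $\widehat O^\dn\subset O^\e\subset\widehat O^\up$ with probability at least $1-\rho$;
\item[(ii)] for $\ast\in\{\dn,\up\}$, the conditional laws of $\widehat O^\ast$ and $O_R^\ast$ given $\mathcal H$ have expected total variation distance at most $\rho$.
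\end{enumerate}
\end{proposition}
\begin{proof}
List the events of $\mathcal C_R$, together with the additional point $(0,t_*)$, as $(x_j,t_j)$ with $t_1<t_2<\dots$, and put $t_0=0$. We require that the conclusion of Lemma \ref{LEM:CLUSTER} holds and that $t_j-t_{j-1}>\sqrt\e$ for all $j$. This $\mathcal H$-measurable event fails with probability at most $C/M+CM^{2q}\sqrt\e$, because the times of the events are uniform given their positions. If it fails, let both $\widehat O^\ast$ be empty.

Otherwise the intervals $I_j=(t_j/\e-2\tau,\,t_j/\e]$ are disjoint and lie in $(0,\infty)$. Let $s_j$ be the midpoint of $I_j$. For $\gamma\in\Gamma$, run the lower and the upper process around $x_j$, with frozen $\gamma$, from time $s_j$ to time $t_j/\e$. Start the lower process from $\emptyset$. Start the upper process from the candidates in $\Lambda_{R+1}(x_j)$ with $u\le zA$ that are born in $I_j$ and alive at $s_j$. Denote the final values by $\theta_j^\dn(\gamma)\subset\theta_j^\up(\gamma)$.

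These configurations are increasing in $\gamma$. They depend only on candidates born in $I_j$, so given $\mathcal H$ they are independent for different $j$. By Lemma \ref{LEM:GAP} their laws are within $\vartheta(R,\tau)$ of $G^{\ast,z}_{R,x_j}(\cdot|\gamma)$.

Let $\widehat Y^\ast$ start from the initial configuration of the system and use only the listed events. Its threshold at $(x_j,t_j)$ is $b^+$ or $d^+$, evaluated at $(x_j,\gamma,\theta_j^\ast(\gamma))$ with $\gamma=\widehat Y^\ast_{t_j-}$. Let $\widehat O^\ast$ consist of the trajectory of $\widehat Y^\ast$ in $\Lambda_r$ and of $\theta_j^\ast(\widehat Y^\ast_{t_*})\cap\Lambda_r$, where $t_j=t_*$. By induction, $\widehat O^\dn\subset\widehat O^\up$. All events in $\Lambda_{R+2}(x_j)$ before time $t_j$ are listed. Hence each of the at most $M^q+1$ steps has, given the previous ones, a law within $\vartheta(R,\tau)$ of the corresponding step for $O_R^\ast$. This proves (ii).

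For (i) we discard one more event: that for some $j$, an initial particle of the environment, or a candidate with $u\le zA$ born before $I_j$, lies in $\Lambda_{R+1}(x_j)$ and is alive at time $s_j$. By (S3) this has probability at most $CM^{2q}e^{-\tau}\le CM^{2q}\vartheta(R,\tau)$. Outside this event, the true environment in $\Lambda_{R+1}(x_j)$ at time $s_j$ lies between the two initial configurations chosen above. Moreover, $X^\e$ is constant on $\Lambda_{R+2}(x_j)$ during $(t_j-\sqrt\e,t_j)$. By Lemma \ref{LEM:ORDER}, the environment in $\Lambda_{R+1}(x_j)$ at the $j$-th point lies between $\theta_j^\dn(X^\e_{t_j-})$ and $\theta_j^\up(X^\e_{t_j-})$. Now (S2) and induction over $j$ give $\widehat Y^\dn\subset X^\e\subset\widehat Y^\up$ on $\Lambda_{R+2}(x_j)$ before time $t_j$, and at $x_j$ at time $t_j$. This proves (i).
\end{proof}

\subsection*{Step 5. Stochastic averaging principle}
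\begin{proof}[Proof of Theorem \ref{TH:MAIN}]
Let $t_*>0$ be a time at which $\G_z(\overline X_{t_*})$ is almost surely a singleton, and take $T\ge\max\{1,t_*\}$. Let $\overline O$ be the pair formed from $\overline X$ and $\xi^\up(\overline X_{t_*})=\xi^\dn(\overline X_{t_*})$. For fixed $R_0\ge r$ and large $R$ we have, on $\Lambda_r$,
\[
 \xi^\up(\overline X_{t_*})\subset\xi_R^\up(Y^\up_{R,t_*})\subset\xi_{R_0}^\up(Y^\up_{R,t_*})=\xi^\up_{R_0}(\overline X_{t_*}),
\]
and the reverse inclusions hold for the lower processes. Hence, almost surely, $O_R^\dn=O_R^\up=\overline O$ for all large $R$.

For a pair $O$, let $S(O)$ be the number of its environment particles plus the sum, over all events in $\Lambda_r\times[0,T]$, of the number of its system particles just after the event. If $\widehat O^\dn\ne\widehat O^\up$, then $S(\widehat O^\up)\ge S(\widehat O^\dn)+1$. So by Proposition \ref{PROP:FREEZE}.(ii), for every $k\in\N$,
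\[
 \P(\widehat O^\dn\ne\widehat O^\up)\le\P\big(S(O_R^\up)>k\big)+\E\big[S(O_R^\up)\wedge k-S(O_R^\dn)\wedge k\big]+(2k+1)\rho .
\]
The total variation distance between the laws of $O^\e$ and $\overline O$ is at most
\[
 2\rho+\P(\widehat O^\dn\ne\widehat O^\up)+\P(O_R^\dn\ne\overline O).
\]
Let first $\e\to0$, so that $\rho\to C/M$, then $R\to\infty$, and finally $k\to\infty$. The bound tends to zero. By Theorem \ref{TH:AV}.(b) almost every $t_*$ is admissible, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH:RATE}.(a)]
It suffices to treat small $\e$. Choose $c_1\in(0,1)$ so small that
\[
 R=\big\lfloor(c_1\log\tfrac1\e)^{1/(d-1)}\big\rfloor
\]
satisfies $e^{CR^{d-1}}\le\e^{-1/4}$ for the constant of Lemma \ref{LEM:GAP}. Put $\delta=C_2R^{-1}\log M$, where $C_2\ge\max\{8q,(q+d+1)/c\}$ and $c$ is the constant of Proposition \ref{PROP:DYN}. Since $\delta$ is at most a constant times the right-hand side of \eqref{EQ:RATE}, it is enough to bound the integral by $C\delta$. In particular we may assume $\delta\le1$.

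Then $\log M\le R/C_2$, and so $M^{2q}\le\e^{-1/4}$. Hence $\rho\le C/R$ in Proposition \ref{PROP:FREEZE}, where we take $t_*=T$. The exceptional probability in Proposition \ref{PROP:DYN} is also at most $C/R$.

Put $\varphi^\ast(z)=\E F(Y_R^{\ast,z})$. For $z\in I\setminus\mathcal Z$, both $\E F(\overline X^z)$ and $\E F(X^{\e,z})$ lie in $[\varphi^\dn(z)-2\rho,\ \varphi^\up(z)+2\rho]$. Proposition \ref{PROP:DYN} gives $\varphi^\up(z)\le\varphi^\dn(ze^\delta)+C/R$. Therefore
\[
 \big|\E F(X^{\e,z})-\E F(\overline X^z)\big|\le\varphi^\dn(ze^\delta)-\varphi^\dn(z)+C/R .
\]
The function $\varphi^\dn$ is increasing with values in $[0,1]$, so
\[
 \int_I\big(\varphi^\dn(ze^\delta)-\varphi^\dn(z)\big)\frac{dz}z\le\delta .
\]
Since $1/R\le C\delta$, this proves \eqref{EQ:RATE}.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{GOPS23}

\bibitem[AP19]{AP19} M.~Aizenman and R.~Peled. A power-law upper bound on the correlations in the 2D random field Ising model. {\em Comm. Math. Phys.}, 372:865--892, 2019.

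\bibitem[AV96]{AV96} Z.~Artstein and A.~Vigodner. Singularly perturbed ordinary differential equations with dynamic limits. {\em Proc. Roy. Soc. Edinburgh Sect. A}, 126:541--569, 1996.

\bibitem[AW90]{AW90} M.~Aizenman and J.~Wehr. Rounding effects of quenched randomness on first-order phase transitions. {\em Comm. Math. Phys.}, 130:489--528, 1990.

\bibitem[BK88]{BK88} J.~Bricmont and A.~Kupiainen. Phase transition in the 3d random field Ising model. {\em Comm. Math. Phys.}, 116:539--572, 1988.

\bibitem[CCK95]{CCK95} J.~T. Chayes, L.~Chayes, and R.~Koteck\'y. The analysis of the Widom--Rowlinson model by stochastic geometric methods. {\em Comm. Math. Phys.}, 172:551--569, 1995.

\bibitem[DS85]{DS85} R.~L. Dobrushin and S.~B. Shlosman. Constructive criterion for the uniqueness of Gibbs field. In {\em Statistical Physics and Dynamical Systems}, pages 347--370. Birkh\"auser, 1985.

\bibitem[ES91]{ES91} L.~C. Evans and J.~Spruck. Motion of level sets by mean curvature. I. {\em J. Differential Geom.}, 33:635--681, 1991.

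\bibitem[FK17a]{FK17a} M.~Friesen and Y.~Kondratiev. Stochastic averaging principle for spatial Markov evolutions in the continuum. arXiv:1702.03512, 2017.

\bibitem[FK17b]{FK17b} M.~Friesen and Y.~Kondratiev. Stochastic averaging for a spatial population model in random environment. arXiv:1712.03413, 2017.

\bibitem[FK19]{FK19} M.~Friesen and Y.~Kondratiev. Weak-coupling limit for ergodic environments. arXiv:1901.06734, 2019.

\bibitem[FV17]{FV17} S.~Friedli and Y.~Velenik. {\em Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.

\bibitem[GK06]{GK06} N.~L. Garcia and T.~G. Kurtz. Spatial birth and death processes as solutions of stochastic equations. {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 1:281--303, 2006.

\bibitem[GOPS23]{GOPS23} B.~D. Goddard, M.~Ottobre, K.~J. Painter, and I.~Souttar. On the study of slow--fast dynamics, when the fast process has multiple invariant measures. {\em Proc. R. Soc. A}, 479, 2023.

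\bibitem[JKSZ25]{JKSZ25} B.~Jahnel, J.~K\"oppl, Y.~Steenbeck, and A.~Zass. Reversible birth-and-death dynamics in continuum: free-energy dissipation and attractor properties. arXiv:2508.21196, 2025.

\bibitem[KM00]{KM00} W.~S. Kendall and J.~M{\o}ller. Perfect simulation using dominating processes on ordered spaces, with application to locally stable point processes. {\em Adv. in Appl. Probab.}, 32:844--865, 2000.

\bibitem[Kur92]{Kur92} T.~G. Kurtz. Averaging for martingale problems and stochastic approximation. In {\em Applied Stochastic Analysis}, volume 177 of {\em Lecture Notes in Control and Inform. Sci.}, pages 186--209. Springer, 1992.

\bibitem[LML72]{LML72} J.~L. Lebowitz and A.~Martin-L\"of. On the uniqueness of the equilibrium state for Ising spin systems. {\em Comm. Math. Phys.}, 25:276--282, 1972.

\bibitem[Mar99]{Mar99} F.~Martinelli. Lectures on Glauber dynamics for discrete spin models. In {\em Lectures on Probability Theory and Statistics}, volume 1717 of {\em Lecture Notes in Math.}, pages 93--191. Springer, 1999.

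\bibitem[Rue71]{Rue71} D.~Ruelle. Existence of a phase transition in a continuous classical system. {\em Phys. Rev. Lett.}, 27:1040--1041, 1971.

\bibitem[Sch94]{Sch94} R.~H. Schonmann. Slow droplet-driven relaxation of stochastic Ising models in the vicinity of the phase coexistence region. {\em Comm. Math. Phys.}, 161:1--49, 1994.

\end{thebibliography}
\end{footnotesize}

\end{document}
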